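\documentclass[prd,aps,12pt]{revtex4}
\usepackage{amsmath,amssymb,bm,slashed}

\begin{document}

\title{Bounding quark anomalous electroweak couplings with diphotons at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quark anomalous electroweak couplings that produce two gauge bosons of opposite helicities, keeping operators of every dimension and neglecting Standard Model masses and loops. From analyticity and unitarity we prove that, at every energy and angle below the new physics threshold, the anomalous $q\bar q\to\gamma\gamma$ amplitude interferes constructively with the Standard Model and is at least half of its dimension-8 part. The sign was previously established for the dimension-8 term alone. We also prove that the diphoton amplitudes bound the $W^+W^-$, $WZ$, $W\gamma$, $ZZ$ and $Z\gamma$ amplitudes point by point, and we find the optimal constants. A published diphoton projection for one coefficient then gives simultaneous limits on all nine dimension-8 couplings of this class, without truncating the effective theory. Finally, we show that four dimension-6 couplings proposed for these channels contribute only at second order and with the forbidden sign. The neutron electric dipole moment bounds each of them at $(0.25-2.1)\times10^{-3}\,{\rm TeV}^{-2}$, two to three orders of magnitude below the proposed LHC reach.
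\end{abstract}

\maketitle

\section{Introduction}

The Large Hadron Collider (LHC) has confirmed the Standard Model (SM) up to energies of a few TeV without finding a new resonance. Heavier particles can still change the way quarks couple to the electroweak (EW) gauge bosons. Such changes are described by an effective field theory (EFT), and since they grow with energy, the high-mass tails of boson pair production are a natural place to look for them.

Zhao and Zhang \cite{ZZ} studied eight dimension-6 quark anomalous EW couplings, varying one at a time. For four of them, $f_9$, $f_{15}$, $f_{17}$ and $f_{19}$, the only probes were $pp\to W^+W^-/ZZ/Z\gamma/\gamma\gamma$, with a reach of $0.25-0.37\,{\rm TeV}^{-2}$ at the 14 TeV LHC. These four operators can be removed by field redefinitions \cite{Warsaw}. As we show below, what they leave in diboson production is a dimension-8 $q\bar qVV$ contact interaction, of a type considered long ago for photons \cite{Rizzo}.

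Much has since been learned about these contact interactions. Bellazzini and Riva \cite{BR} derived forward positivity bounds \cite{Adams} on the CP-even neutral ones. Gu, Wang and Zhang \cite{GWZ} showed that the dimension-8 term can only raise the $e^+e^-\to\gamma\gamma$ cross section, and bounded the $Z\gamma$ coupling by the $\gamma\gamma$ and $ZZ$ couplings together. They also warned that at hadron colliders dimension-10 operators, which do not obey the same bounds, may spoil the argument. Liu, Lyu and Wu \cite{LLW} estimated the diphoton reach of hadron colliders at linear order in the dimension-8 coefficients, where two nearly degenerate combinations of quark couplings are visible. The operators for $WW$ and $WZ$ production were classified in Ref.~\cite{DL}, and a subset was fitted to LHC data in Ref.~\cite{EVV}. All of these analyses stop at dimension 8.

In this paper we remove the truncation and relate the channels. Our two main results, which to our knowledge are new, are the finite-energy diphoton bound in Eq.~(\ref{eq:main1}) and the optimal bounds on the other five channels in Eq.~(\ref{eq:main2}). The tools are known. Positivity at positive momentum transfer goes back to Martin \cite{Martin} and was developed for EFTs in Ref.~\cite{deRham}, and the treatment of internal symmetries by convex cones follows Ref.~\cite{cone}. We exploit the fact that positive momentum transfer in $qV\to qV$ is the physical region of $q\bar q\to VV$, and that for opposite helicities the dispersion relation contains no unknown subtraction function.

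Sec.~\ref{sec:el} reduces the operators of Ref.~\cite{ZZ} and defines the general couplings. Sec.~\ref{sec:aa} treats diphoton production and Sec.~\ref{sec:vv} the other diboson processes. Sec.~\ref{sec:limits} gives limits for 14 TeV and 100 TeV colliders, Sec.~\ref{sec:edm} adds the neutron electric dipole moment (EDM), and Sec.~\ref{sec:summary} concludes. The convergence proof is in the appendix.

\section{The Effective Lagrangian}\label{sec:el}

We consider the first-generation doublet $Q$ and singlets $U$, $D$, and ignore flavor mixing. Except in Sec.~\ref{sec:edm} we work in the high-energy limit, where the Higgs vacuum expectation value and the light Yukawa couplings are set to zero. Loops of SM particles are neglected.

Four of the operators in Ref.~\cite{ZZ}, $\mathcal O_{25}$ and $\mathcal O_{28,29,30}$, have the form $\bar\psi\gamma_\mu(D_\nu V^{\mu\nu})\psi$. Shifting the gauge field by the quark current turns them into operators with at least four fermions or two Higgs fields \cite{Warsaw}, so they do not affect the production of two transverse bosons. The other four can be written together as
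\begin{equation}\label{eq:L}
\mathcal L=\bar\psi\,i\slashed D\psi+i\bar\psi\gamma_\mu X^{\mu\nu}D_\nu\psi-i(D_\nu\bar\psi)\gamma_\mu X^{\mu\nu}\psi,\qquad X_{\mu\nu}=\xi^aV^a_{\mu\nu}.
\end{equation}
Here $V^0=B$ and $V^i=W^i$ with $i=1,2,3$. For $\psi=Q$ we have $\xi^i=f_9\tau^i/(2\Lambda^2)$ and $\xi^0=f_{15}/\Lambda^2$. For $\psi=U$ and $D$ we have $\xi^i=0$, with $\xi^0=f_{17}/\Lambda^2$ and $f_{19}/\Lambda^2$.

Let $S=\frac12\sigma^{\mu\nu}X_{\mu\nu}$. The Dirac algebra gives $[\gamma^\nu,S]=-2i\gamma_\mu X^{\mu\nu}$, and the Bianchi identity gives $\{\gamma^\nu,D_\nu S\}=0$. Hence
\begin{equation}
[\slashed D,S]=-2i\gamma_\mu\left[X^{\mu\nu}D_\nu+\tfrac12(D_\nu X^{\mu\nu})\right].
\end{equation}
After an integration by parts the anomalous term in Eq.~(\ref{eq:L}) equals $-\bar\psi[\slashed D,S]\psi$. We therefore have, exactly,
\begin{equation}\label{eq:redef}
\mathcal L=\bar\chi\,i\slashed D\chi-\bar\psi\,S\,i\slashed D\,(S\psi),\qquad \chi=(1+iS)\psi .
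\end{equation}
The term linear in $f_i$ has disappeared. The remainder is a second-order term of the kind missed by the equations of motion \cite{Criado}. It already contains two field strengths, so in the tree amplitude for $q\bar q\to VV$ we may replace $\psi$ by $\chi$ in it.

To describe the general case, consider $q(p)\,\bar q(\bar p)\to V^a(k)\,V^b(k')$, where the helicity of $V^a$ has the same sign as that of the quark and $V^b$ has the opposite helicity. This is the only transverse configuration present in the SM. With $t=(p-k)^2$ and $u=(p-k')^2$, the helicities fix the spinor prefactor \cite{GWZ}, and up to an overall phase
\begin{equation}\label{eq:amp}
\mathcal M^{ab}=|u|\sqrt{tu}\,\left[F^{ab}_{\rm SM}+F^{ab}(s,t)\right],\qquad
F^{ab}_{\rm SM}=-\frac2s\left(\frac{G^aG^b}{u}+\frac{G^bG^a}{t}\right),
\end{equation}
where $G^i=gT^i$ and $G^0=g'Y$. For photons $F_{\rm SM}=2e^2Q_q^2/(tu)$. Only minimal gauge couplings can appear in the residues of massless poles with these helicities. The anomalous part $F$ is therefore a power series in $s$ and $t$, whose constant term has dimension 8, whose linear terms have dimension 10, and so on.

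For the doublet, $SU(2)$ invariance requires
\begin{equation}\label{eq:decomp}
F^{ij}=w\,\delta^{ij}+ih\,\epsilon^{ijk}\tau^k,\qquad F^{i0}=z\,\tau^i,\qquad F^{0i}=z^*\tau^i,\qquad F^{00}=y .
\end{equation}
Below threshold $w$, $h$ and $y$ are real by hermiticity, and ${\rm Im}\,z$ violates CP. For the singlets only $w_U,y_U$ and $w_D,y_D$ occur. There are nine real functions in all. At $s=t=0$ they are the nine opposite-helicity combinations of the thirteen $\bar qqVV$ operators listed in Refs.~\cite{DL,EVV}. In this normalization the operator $c\,(i\bar\psi\gamma^\mu\overleftrightarrow D^\nu\psi)B_{\mu\rho}B_\nu{}^\rho$ gives $y=-2c$ \cite{GWZ}.

The contact term in Eq.~(\ref{eq:redef}) gives a constant $F$, which can be read off in forward $qV\to qV$ scattering. There the amplitude is $(2p\cdot k)^2F$. For a real polarization vector $\epsilon$ the absorbed boson has $S=\xi\slashed k\slashed\epsilon$, and one ordering of the bosons gives
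\begin{equation}
-\xi^2\,\bar u(p)\,\slashed\epsilon\slashed k(\slashed p+\slashed k)\slashed k\slashed\epsilon\,u(p)=-\xi^2(2p\cdot k)^2 .
\end{equation}
The crossed ordering gives the same. For definite helicities only one ordering contributes, because $S\psi$ has spin $1/2$. Thus $F^{ab}=-2\xi^a\xi^b$, or
\begin{equation}\label{eq:fsq}
w=h=-\frac{f_9^2}{2\Lambda^4},\quad z=-\frac{f_9f_{15}}{\Lambda^4},\quad y=-\frac{2f_{15}^2}{\Lambda^4},\quad y_U=-\frac{2f_{17}^2}{\Lambda^4},\quad y_D=-\frac{2f_{19}^2}{\Lambda^4}.
\end{equation}

This agrees with the numerical results of Ref.~\cite{ZZ}. It explains why the intervals for these four couplings are symmetric, and it predicts that the ratio of the diphoton limits on $f_9$ and $f_{15}$ is $2\cot\theta_W=3.6$, where $0.95/0.25=3.8$ was found. It also implies that the excesses come from terms of order $f_i^4$. Indeed, the $W^+W^-$ excess at 14 TeV grows there by a factor $2.5$ between $f_9/\Lambda^2=1.3$ and $1.65\,{\rm TeV}^{-2}$, and $(1.65/1.3)^4=2.6$.

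\section{The $pp\to\gamma\gamma$ process below the new physics threshold}\label{sec:aa}

Let $M$ be the lowest mass or threshold of the new physics in any channel. We make the assumptions that are usual in work on positivity \cite{Adams,deRham,moments}.
\begin{itemize}
\item[(i)] $F$ is analytic in the domain $\mathcal D=\{|s|,|t|,|u|<M^2\}$, where $s+t+u=0$.
\item[(ii)] For $s$ in some interval $-\varepsilon<s\le0$, $F$ is analytic in $t$ except on $t\ge M^2$ and $u\ge M^2$. The $qV\to qV$ amplitude grows more slowly than $|t|^2$, which means that $F\to0$ as $|t|\to\infty$.
\item[(iii)] The discontinuities have partial wave expansions and obey unitarity.
\end{itemize}
Nothing is assumed about the spins of the new particles, about CP, or about the size of the dimension-6 coefficients.

Both crossed channels describe $qV\to qV$ with unchanged helicities and momentum transfer $s$. If $x$ is the squared energy, the scattering angle satisfies $\cos\vartheta=1+2s/x$. The $u$-channel is $qV^b\to qV^a$ with $|J_z|=1/2$, and the prefactor in Eq.~(\ref{eq:amp}) becomes $x^2\cos(\vartheta/2)$. The $t$-channel is $qV^a\to qV^b$ with $|J_z|=3/2$, and the prefactor becomes $x^2\cos^3(\vartheta/2)$. In both cases the phase is $+1$, because $x^2F_{\rm SM}$ must reproduce the forward Compton amplitude $-2e^2Q_q^2$. The same angular factors appear in the Wigner functions,
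\begin{equation}
d^J_{\nu/2,\nu/2}(\vartheta)=\cos^\nu(\vartheta/2)\,P^{(0,\nu)}_n(\cos\vartheta),\qquad n=J-\nu/2,\quad \nu=1,3,
\end{equation}
where $P_n^{(0,\nu)}$ is a Jacobi polynomial. By (ii) no subtraction is needed, and for $-\varepsilon<s\le0$ Cauchy's theorem gives
\begin{equation}\label{eq:disp}
F^{ab}(s,t)=\sum_{n\ge0}\int_{M^2}^\infty dx\left[\rho_n^{ab}(x)\,\frac{P_n^{(0,1)}(1+2s/x)}{x-u}+\tilde\rho_n^{\,ba}(x)\,\frac{P_n^{(0,3)}(1+2s/x)}{x-t}\right].
\end{equation}
Here $\rho_n$ and $\tilde\rho_n$ are the absorptive parts of the partial waves multiplied by $16(2J+1)/x^2$. By (iii) they are positive semidefinite matrices in the combined gauge and quark isospin indices.

In the appendix we prove that Eq.~(\ref{eq:disp}) converges and remains true in all of $\mathcal D$. This includes the whole physical annihilation region below threshold,
\begin{equation}\label{eq:region}
0<s<M^2,\qquad -s<t<0 .
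\end{equation}
In this region both denominators lie between $x$ and $x+s$. The numerators are
\begin{equation}\label{eq:jacobi}
P_n^{(0,\nu)}(1+2s/x)=\sum_{k=0}^n\binom nk\binom{n+\nu+k}{k}\left(\frac sx\right)^k ,
\end{equation}
so they are at least 1 and do not decrease with $s$. Every matrix $\rho_n$ and $\tilde\rho_n$ therefore enters with a positive weight. Moreover, this weight is at least $x/(x+s)\ge M^2/(M^2+s)$ times the weight at any physical point $(s',t')$ with $0\le s'\le s$.

Let $\Gamma_q$ be the diphoton component of $F$, for $q=u_L,d_L,u_R,d_R$. It involves only diagonal elements of $\rho_n$ and $\tilde\rho_n$, which are nonnegative. We obtain our first main result: throughout the region (\ref{eq:region}),
\begin{equation}\label{eq:main1}
\Gamma_q(s,t)\ \ge\ \frac{\Gamma_q(s',t')}{\kappa}\ \ge\ 0\quad\text{for all } 0\le s'\le s,\ -s'\le t'\le0,\qquad \kappa=1+\frac{s}{M^2}<2 .
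\end{equation}
Taking $s'=t'=0$, the sum of all operators above dimension 8 cannot remove more than half of the dimension-8 amplitude. The factor $\kappa$ is optimal, as the example $\Gamma_q\propto1/(M^2-u)$ shows when $u\to-s$.

The relative deviation of the amplitude is $\delta_q=tu\,\Gamma_q/(2e^2Q_q^2)$. Other helicity amplitudes vanish in the SM and can only add to the rate. For each quark flavor and chirality we thus have
\begin{equation}\label{eq:rate}
\frac{d\hat\sigma}{d\hat\sigma_{\rm SM}}\ \ge\ \frac{u^2[1+\delta_q(s,t)]^2+t^2[1+\delta_q(s,u)]^2}{t^2+u^2}\ \ge\ \left[1+\frac{tu\,\Gamma_q(0,0)}{2e^2Q_q^2\,\kappa}\right]^2\ \ge\ 1 .
\end{equation}
Parton luminosities are positive, so the quark-initiated $pp\to\gamma\gamma$ rate cannot fall below the SM in any bin with $m_{\gamma\gamma}<M$. This answers the concern about dimension-10 operators raised in Ref.~\cite{GWZ}. The proof applies equally to $\ell^+\ell^-\to\gamma\gamma$.

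\section{The $pp\to W^+W^-/WZ/W\gamma/ZZ/Z\gamma$ processes}\label{sec:vv}

We now fix any point in the region (\ref{eq:region}), or $s=t=0$, and begin with the doublet. For every $N\in\mathbb C^4$, both terms of Eq.~(\ref{eq:disp}) make $N_a^*F^{ab}N_b$ a positive semidefinite isospin matrix. Taking $N$ along $W^\pm$ gives $w\mp h\tau^3\ge0$. Taking $N$ in the $(W^3,B)$ plane shows that $\left(\begin{smallmatrix}w&z\\ z^*&y\end{smallmatrix}\right)$ is positive semidefinite. Hence
\begin{equation}\label{eq:cone}
|h|\le w,\qquad y\ge0,\qquad |z|^2\le wy .
\end{equation}
In the same way $w_{U,D}\ge0$ and $y_{U,D}\ge0$. At $s=t=0$ the conditions on the $w$'s, the $y$'s and ${\rm Re}\,z$ are those of Ref.~\cite{BR}. Here they are completed by $h$ and ${\rm Im}\,z$, and hold at finite energy.

Eq.~(\ref{eq:fsq}) violates these conditions unless $f_9=f_{15}=f_{17}=f_{19}=0$. The Lagrangian (\ref{eq:L}) by itself therefore has no completion satisfying (i)--(iii). It must be accompanied by dimension-8 operators that at least cancel Eq.~(\ref{eq:fsq}), and diboson production measures only the sum.

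To find what Eq.~(\ref{eq:cone}) implies for the different channels, write the above $2\times2$ matrix as a Gram matrix, $w=|\bm\alpha|^2$, $y=|\bm\beta|^2$, $z=\bm\alpha\cdot\bm\beta^*$, with $\bm\alpha,\bm\beta\in\mathbb C^2$. Write also $h=(2\lambda-1)w$ with $0\le\lambda\le1$. Then Eq.~(\ref{eq:decomp}) becomes
\begin{equation}\label{eq:gram}
F^{ab}=\lambda\,\bm g^a\cdot\bm g^{b\dagger}+(1-\lambda)\,\bm g^{b\dagger}\cdot\bm g^a,\qquad \bm g^i=\bm\alpha\,\tau^i,\quad \bm g^0=\bm\beta .
\end{equation}
Every amplitude is thus a weighted average of two scalar products of coupling vectors. With $s_W=\sin\theta_W$ and $c_W=\cos\theta_W$, the photon vectors of $u_L$ and $d_L$ are
\begin{equation}
\bm a_u=s_W\bm\alpha+c_W\bm\beta,\qquad \bm a_d=-s_W\bm\alpha+c_W\bm\beta,\qquad |\bm a_q|^2=\Gamma_{q_L}.
\end{equation}
These two relations can be inverted. The $W$ vector, which connects $u_L$ with $d_L$, and the $Z$ vectors $\bm\zeta_{u,d}=\pm c_W\bm\alpha-s_W\bm\beta$ are
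\begin{equation}\label{eq:vectors}
\sqrt2\,\bm\alpha=\frac{\bm a_u-\bm a_d}{\sqrt2\,s_W},\qquad
\bm\zeta_u=\frac{\cos2\theta_W\,\bm a_u-\bm a_d}{\sin2\theta_W},\qquad
\bm\zeta_d=\frac{\cos2\theta_W\,\bm a_d-\bm a_u}{\sin2\theta_W}.
\end{equation}
By the triangle inequality their lengths are at most
\begin{equation}\label{eq:R}
R_W=\frac{\sqrt{\Gamma_{u_L}}+\sqrt{\Gamma_{d_L}}}{\sqrt2\,s_W},\qquad
R_u=\frac{\cos2\theta_W\sqrt{\Gamma_{u_L}}+\sqrt{\Gamma_{d_L}}}{\sin2\theta_W},\qquad R_d=R_u\big|_{u_L\leftrightarrow d_L}.
\end{equation}
The two charge assignments of $W^+W^-$ have $F_{WW}=2\lambda w$ and $2(1-\lambda)w$. Applying the Cauchy--Schwarz inequality to the other channels, we obtain our second main result:
\begin{equation}\label{eq:main2}
\begin{gathered}
0\le F_{WW}\le R_W^2,\qquad 0\le F^{\,q}_{ZZ}\le R_q^2,\qquad |F^{\,q}_{Z\gamma}|\le R_q\sqrt{\Gamma_{q_L}},\\
|F_{W\gamma}|\le R_W\max_q\sqrt{\Gamma_{q_L}},\qquad |F_{WZ}|\le R_W\max_qR_q ,
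\end{gathered}
\end{equation}
where $q=u,d$ and both sides are evaluated at the same $(s,t)$.

These bounds cannot be improved under (i)--(iii). The exchange of one excited spin-$1/2$ doublet \cite{excited} gives $F^{ab}\propto g^ag^{b\dagger}/(M^2-u)$, which satisfies the assumptions and has $\lambda=1$. Its two couplings can be chosen so that $a_u=\sqrt{\Gamma_{u_L}}$ and $a_d=-\sqrt{\Gamma_{d_L}}$ at the given point. Then every upper bound in Eq.~(\ref{eq:main2}) is attained, for at least one helicity assignment in each channel.

For the singlet $U$ we have $\Gamma_{u_R}=s_W^2w_U+c_W^2y_U$, together with
\begin{equation}\label{eq:singlet}
F_{WW}=w_U,\qquad F_{ZZ}=c_W^2w_U+s_W^2y_U,\qquad F_{Z\gamma}=s_Wc_W(w_U-y_U),
\end{equation}
and likewise for $D$. Since $c_W>s_W$, all three are largest in modulus at $y_U=0$, which is realized by an excited triplet. The resulting constants are collected in Table~\ref{table:const}.

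\begin{table}[h]
\caption{The largest possible values of $|F_{VV'}|/\Gamma$, with $s_W^2=0.231$. For left-handed quarks $\Gamma=\max(\Gamma_{u_L},\Gamma_{d_L})$, and for right-handed quarks $\Gamma=\Gamma_{q_R}$.}\label{table:const}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $W^+W^-$ & $WZ$ & $W\gamma$ & $ZZ$ & $Z\gamma$\\
\hline
$q_L$ & $2/s_W^2=8.7$ & $\sqrt2c_W/s_W^2=5.4$ & $\sqrt2/s_W=2.9$ & $c_W^2/s_W^2=3.3$ & $c_W/s_W=1.8$\\
\hline
$q_R$ & $1/s_W^2=4.3$ & 0 & 0 & $c_W^2/s_W^2=3.3$ & $c_W/s_W=1.8$\\
\hline
\end{tabular}
\end{table}

The left-handed bounds are simplest in terms of relative deviations. The SM amplitude itself has the form (\ref{eq:gram}), with $\lambda_{\rm SM}=-t/s$ and $a_q=eQ_q\sqrt{2/(tu)}$. Because $Q_u$ and $Q_d$ have opposite signs, it saturates the triangle inequalities that led to Eq.~(\ref{eq:R}). With $\delta=\max(\delta_{u_L},\delta_{d_L})$, each vector in Eq.~(\ref{eq:vectors}) is therefore no longer than $\sqrt\delta$ times its SM value. It follows that
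\begin{equation}\label{eq:relative}
0\le\frac{F_{ZZ}}{F^{\rm SM}_{ZZ}}\le\delta,\qquad
\left|\frac{F_{Z\gamma}}{F^{\rm SM}_{Z\gamma}}\right|\le\delta,\qquad
1\le\frac{\sum|\mathcal M_{WW}|^2}{\sum|\mathcal M^{\rm SM}_{WW}|^2}\le(1+\sqrt2\,\delta)^2 .
\end{equation}
The sums run over the two charge assignments. The last inequality uses $w\le\delta\,w_{\rm SM}$ and the fact that the vector $(\lambda,1-\lambda)$ always has length between $1/\sqrt2$ and 1. Thus new physics cannot produce a larger relative deviation in these $ZZ$ and $Z\gamma$ amplitudes than in the diphoton ones.

\section{Simultaneous limits at the 14 TeV LHC and 100 TeV pp colliders}\label{sec:limits}

We perform no new simulation, and start from the leading-order projection of Ref.~\cite{LLW} for $3\,{\rm ab}^{-1}$. It uses $\chi^2=\sum_iS_i^2/\sigma_i^2$, where $S_i$ is the dimension-8 interference signal in bin $i$ and $\sigma_i$ depends only on the SM prediction. In our notation
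\begin{equation}
S_i=I_i^uC_u+I_i^dC_d,\qquad C_q=\tfrac12\left[\Gamma_{q_L}(0,0)+\Gamma_{q_R}(0,0)\right],\qquad I_i^q>0 .
\end{equation}
The bins extend to $\sqrt{s_{\max}}=2$ TeV at 14 TeV and to 6 TeV at 100 TeV. The quoted 95\% C.L. reaches in $C^{-1/4}$ for single operators range over $3-5$ TeV and $7-20$ TeV respectively. We take the weak end of each range, so that $C_u$ alone is limited by $C_0=(3\,{\rm TeV})^{-4}$ or $(7\,{\rm TeV})^{-4}$. As in those single-operator limits, $gg\to\gamma\gamma$ is kept at its SM value.

Let $r\ge1$ be an upper bound on the ratio of the $u\bar u$ and $d\bar d$ luminosities in these bins. The interference is proportional to $Q_q^2$, so $I_i^d\ge I_i^u/(4r)$. For any new physics with $M^2>s_{\max}$, Eq.~(\ref{eq:rate}) shows that the full signal obeys
\begin{equation}
S_i^{\rm full}\ \ge\ \frac{I_i^u}{\kappa}\left(C_u+\frac{C_d}{4r}\right)\ \ge\ 0,\qquad \kappa=1+\frac{s_{\max}}{M^2}.
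\end{equation}
Since $\chi^2$ increases with every $S_i\ge0$, the expected allowed region satisfies, at $s=t=0$,
\begin{equation}\label{eq:budget}
\Gamma_{u_L}+\Gamma_{u_R}+\frac{\Gamma_{d_L}+\Gamma_{d_R}}{4r}\ \le\ \Delta\equiv2\kappa C_0 .
\end{equation}
This holds after profiling over all other quark couplings of any dimension.

Each term in Eq.~(\ref{eq:budget}) is nonnegative, which bounds the singlet couplings directly. For the doublet, $2s_W\bm\alpha=\bm a_u-\bm a_d$ and $2c_W\bm\beta=\bm a_u+\bm a_d$ give
\begin{equation}
\begin{split}
\max(4s_W^2w,\ 4c_W^2y)&\le\left(\sqrt{\Gamma_{u_L}}+\sqrt{\Gamma_{d_L}}\right)^2\le(1+4r)\Delta,\\
4s_Wc_W|z|&\le2(s_W^2w+c_W^2y)=\Gamma_{u_L}+\Gamma_{d_L}\le4r\Delta .
\end{split}
\end{equation}
The limits are listed in Table~\ref{table:limits}. The numerical columns use $r=3$, which is an assumed input that we have not computed from parton distributions.

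\begin{table}[h]
\caption{Expected upper limits on the nine dimension-8 couplings, with all of them free. The numbers are in ${\rm TeV}^{-4}$ for $r=3$. The factor $\kappa$ is below 2 whenever $M>2$ TeV (14 TeV) or $M>6$ TeV (100 TeV). The $w$'s and $y$'s are nonnegative.}\label{table:limits}
\begin{tabular}{|c|c|c|c|}
\hline
coupling & bound & 14 TeV & 100 TeV\\
\hline
$w,\ |h|$ & $(1+4r)\Delta/(4s_W^2)$ & $0.35\,\kappa$ & $0.012\,\kappa$\\
$y$ & $(1+4r)\Delta/(4c_W^2)$ & $0.10\,\kappa$ & $0.0035\,\kappa$\\
$|z|$ & $r\Delta/(s_Wc_W)$ & $0.18\,\kappa$ & $0.0059\,\kappa$\\
$w_U$ & $\Delta/s_W^2$ & $0.11\,\kappa$ & $0.0036\,\kappa$\\
$y_U$ & $\Delta/c_W^2$ & $0.032\,\kappa$ & $0.0011\,\kappa$\\
$w_D$ & $4r\Delta/s_W^2$ & $1.3\,\kappa$ & $0.043\,\kappa$\\
$y_D$ & $4r\Delta/c_W^2$ & $0.39\,\kappa$ & $0.013\,\kappa$\\
\hline
\end{tabular}
\end{table}

The linear diphoton analysis leaves seven of the nine directions exactly flat, and all of them are now closed. The table includes $h$ and ${\rm Im}\,z$, which do not appear in the diphoton amplitude at all. It also includes $y$, $y_U$, $y_D$, $w_U$ and $w_D$, which do not enter the $WW$ and $WZ$ fit of Ref.~\cite{EVV}. For couplings such as $w$ and $h$, a direct single-parameter fit may well give a smaller number. The gain here is that the limits hold together and cannot be undone by operators of higher dimension.

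\section{Complementary constraints from the neutron EDM}\label{sec:edm}

We return to $f_9$, $f_{15}$, $f_{17}$ and $f_{19}$ and restore the quark masses. The redefinition (\ref{eq:redef}) changes the mass term at first order,
\begin{equation}
-m_q\bar\psi_L\psi_R+{\rm h.c.}=-m_q\bar\chi_L\left[1+i(S_L-S_R)\right]\chi_R+{\rm h.c.}+O(\Lambda^{-4}).
\end{equation}
The photon part of the new term is $-\frac i2d_q\,\bar q\sigma^{\mu\nu}\gamma_5q\,A_{\mu\nu}$, where $A_{\mu\nu}$ is the electromagnetic field strength and
\begin{equation}
d_u=\frac{m_u}{\Lambda^2}\left[\frac{s_W}2f_9+c_W(f_{15}-f_{17})\right],\qquad
d_d=\frac{m_d}{\Lambda^2}\left[-\frac{s_W}2f_9+c_W(f_{15}-f_{19})\right].
\end{equation}
These operators, treated as CP-even in Ref.~\cite{ZZ}, are therefore CP-odd. Bounds on quark EDMs are well known \cite{EDMth}, and we only need to translate them.

At leading-logarithmic order in QCD, $d_q(\mu)$ scales as $m_q(\mu)^{-1/3}$. The ratio $d_q/m_q$ at 2 GeV is then smaller than at $\Lambda$ by $\eta^{4/3}$, where $\eta=m_q(\Lambda)/m_q(2\,{\rm GeV})\simeq0.45$ for $\Lambda$ of a few TeV. At 2 GeV we use $d_n=0.784\,d_d-0.204\,d_u$ from lattice QCD \cite{Gupta}, with $m_u=2.16$ MeV and $m_d=4.70$ MeV \cite{PDG}. Since $1\,{\rm MeV}/{\rm TeV}^2=6.5\times10^{-23}\,e\,{\rm cm}$, we find
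\begin{equation}
|d_n|\simeq\left|-2.2f_9+6.4f_{15}+0.87f_{17}-7.3f_{19}\right|\frac{{\rm TeV}^2}{\Lambda^2}\times10^{-23}\,e\,{\rm cm}.
\end{equation}
The measured bound $|d_n|<1.8\times10^{-26}\,e\,{\rm cm}$ at 90\% C.L. \cite{Abel} gives Table~\ref{table:edm}. As in Ref.~\cite{ZZ}, one dimension-6 coupling is varied at a time, so cancellations against other sources of CP violation are not considered. The dimension-8 operators required by Eq.~(\ref{eq:cone}) do not affect these limits at this order.

\begin{table}[h]
\caption{Upper limits on $|f_i|/\Lambda^2$ in ${\rm TeV}^{-2}$, for central values of the hadronic inputs.}\label{table:edm}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $f_9$ & $f_{15}$ & $f_{17}$ & $f_{19}$\\
\hline
14 TeV projection \cite{ZZ} & 0.37 & 0.25 & 0.28 & 0.33\\
\hline
100 TeV projection \cite{ZZ} & 0.012 & -- & -- & --\\
\hline
neutron EDM & $8.1\times10^{-4}$ & $2.8\times10^{-4}$ & $2.1\times10^{-3}$ & $2.5\times10^{-4}$\\
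\hline
\end{tabular}
\end{table}

\section{Summary and Outlook}\label{sec:summary}

We have shown that diphoton production controls all the quark anomalous EW couplings to boson pairs of opposite helicities, to all orders in the EFT expansion. Below the new physics threshold the $q\bar q\to\gamma\gamma$ rate can only increase, and at least half of the dimension-8 amplitude survives. The anomalous amplitudes in the five other diboson channels are bounded by the diphoton ones with optimal constants. One measurement therefore limits all nine leading couplings at once. The couplings $f_9$, $f_{15}$, $f_{17}$ and $f_{19}$ cannot be isolated in these channels, but the neutron EDM improves their projected LHC limits by factors of about 130 to 1300.

Our bounds do not cover longitudinal bosons or pairs of equal helicity. In particular, we have not improved the limits on $f_{25}$, $f_{28}$, $f_{29}$ and $f_{30}$, for which Drell--Yan production remains the natural probe \cite{ZZ,DY}. The inequalities also receive corrections from EW symmetry breaking and from SM loops, which we have not computed. Including them, and fitting Eq.~(\ref{eq:rate}) to the measured high-mass diphoton spectrum \cite{CMS}, would turn the projections of Table~\ref{table:limits} into observed limits.

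\appendix

\section{The dispersion relation in the physical region}

We prove that Eq.~(\ref{eq:disp}) extends from $-\varepsilon<s\le0$ to $\mathcal D$, by adapting Martin's argument \cite{Martin}. We may take $\varepsilon<M^2$. By (i), the function $G(s)=\sum_a{\rm tr}\,F^{aa}(s,-s/2)$ is analytic for $|s|<M^2$. For $-\varepsilon<s\le0$, Eq.~(\ref{eq:disp}) reads
\begin{equation}\label{eq:G}
G(s)=\int d\mu\,\frac{p(s)}{x+s/2},\qquad p(s)=P_n^{(0,\nu)}(1+2s/x)=\sum_kp_ks^k .
\end{equation}
Here $\mu$ is the positive measure on $(\nu,n,x)$ given by the traces of $\rho_n$ and $\tilde\rho_n$, and $p_k\ge0$ by Eq.~(\ref{eq:jacobi}). Define $b_k=\int d\mu\,p_k/x$, so that $b_0=G(0)$ is finite.

{\it All $b_k$ are finite.} For integers $k,l,m\ge0$ and $-1\le c\le1$,
\begin{equation}
\left(\frac{1+c}2\right)^{l/2}\left|P_m^{(k,l)}(c)\right|\le P_m^{(k,l)}(1).
\end{equation}
This is the standard bound on disk polynomials, which are diagonal matrix elements of unitary representations of $U(k+2)$ \cite{disk}. The $k$-th derivative of $P_n^{(0,\nu)}$ is zero or a positive multiple of $P_{n-k}^{(k,\nu+k)}$. Hence
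\begin{equation}\label{eq:phi}
\varphi_k(s)\equiv(1+s/x)^{(\nu+k)/2}\,p^{(k)}(s)\qquad\text{obeys}\qquad|\varphi_k(s)|\le\varphi_k(0)=k!\,p_k
\end{equation}
for $-\varepsilon<s\le0$. In particular $|p^{(k)}(s)|$ is at most a constant times $p_k$ there, uniformly in $(\nu,n,x)$.

Suppose that $b_0,\dots,b_k$ are finite. By dominated convergence we may differentiate Eq.~(\ref{eq:G}) $k$ times under the integral on $-\varepsilon<s\le0$. The terms containing $p^{(j)}$ with $j<k$ have bounded derivatives, so they differ from their values at $s=0$ by $O(|s|)$. In the term containing $p^{(k)}$, replacing $1/(x+s/2)$ by $(1+s/x)^{(\nu+k)/2}/x$ changes the integral by $O(|s|)$. Since also $G^{(k)}(0)-G^{(k)}(s)=O(|s|)$, the integral
\begin{equation}
\int\frac{d\mu}{x}\,\frac{\varphi_k(0)-\varphi_k(s)}{|s|}
\end{equation}
stays bounded as $s\to0^-$. The difference quotient is nonnegative by Eq.~(\ref{eq:phi}), and it tends to $\varphi_k'(0)\ge(k+1)!\,p_{k+1}$. Fatou's lemma gives $b_{k+1}<\infty$. By induction all $b_k$ are finite, and every Taylor coefficient of $G$ may be computed under the integral.

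{\it The series $\sum_kb_ks^k$ converges for $|s|<M^2$.} The expansion of $1/(x+s/2)$ alternates in sign, so we consider $H(s)=G(s)/(1-s/2M^2)$, which is also analytic for $|s|<M^2$. With $A=1/(2M^2)$ and $B=1/(2x)\le A$,
\begin{equation}
\frac1{(1-As)(1+Bs)}=\sum_{j\ge0}c_js^j,\qquad c_j=\frac{A^{j+1}-(-B)^{j+1}}{A+B}\ge0,\qquad c_0=1 .
\end{equation}
The Taylor coefficients of $H$ therefore satisfy
\begin{equation}
H_k=\sum_{j=0}^k\int\frac{d\mu}x\,c_j\,p_{k-j}\ \ge\ b_k\ \ge\ 0 .
\end{equation}
For every $0<\sigma<M^2$, monotone convergence now gives
\begin{equation}\label{eq:conv}
\int\frac{d\mu}x\,p(\sigma)=\sum_kb_k\sigma^k\le H(\sigma)<\infty .
\end{equation}

{\it Continuation.} For complex $|s|,|t|,|u|\le\sigma$ we have $|p(s)|\le p(\sigma)$, and both $|x-t|$ and $|x-u|$ are at least $x(1-\sigma/M^2)$. Every entry of a positive semidefinite matrix is bounded by its trace. By Eq.~(\ref{eq:conv}), the right-hand side of Eq.~(\ref{eq:disp}) converges absolutely and uniformly on compact subsets of $\mathcal D$, and so is analytic there. It agrees with $F$ on an open set of real $(s,t)$ with $s<0$. Since $\mathcal D$ is convex, the two agree throughout $\mathcal D$.

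\end{document}
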